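\documentclass[a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\head}{\mathit{head}}
\newcommand{\tail}{\mathit{tail}}
\newcommand{\occ}{\mathit{occ}}
\newcommand{\Tree}{\mathcal{T}}
\newcommand{\GL}{G_{\mathrm{L}}}
\newcommand{\GR}{G_{\mathrm{R}}}

\title{Re-Pair in Near-Linear Compressed Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm that converts a straight-line program with $g$ rules for a string of length $N$ into the exact Re-Pair grammar of that string. It takes $O(g\log N+m\log^4N)$ time and $O(g+m\log^2N)$ words of space, where $m$ is the size of the Re-Pair grammar. Both bounds are within polylogarithmic factors of the combined size of input and output. The best previous algorithm (Sakai et al.\ 2019) takes $O(\min\{N,gR\log N\}\log\log N)$ expected time and $O(\min\{N,gR\log N\})$ space, where $R\le m$ is the number of Re-Pair rules. Our main observation is that, until the maximum frequency halves, all rounds can be carried out on one derivation tree that has few distinct subtrees throughout. It also follows that the Re-Pair grammar can be computed from the LZ77 factorization in $O(m\log^4N)$ time, and from a packed string over $\sigma$ letters in $O(N/\log_\sigma N+m\log^4N)$ time.
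\end{abstract}

\section{Introduction}

Re-Pair~\cite{LM} compresses a string by repeatedly replacing a most frequent bigram with a new symbol. It is among the most effective grammar compressors in practice, and when stopped early it is essentially byte-pair encoding~\cite{Gage,SHB}. For a string of length $N$ it can be run in $O(N)$ expected time and $O(N)$ words~\cite{LM}. This is too costly for large repetitive collections, whose grammars are far smaller than $N$. Bille et al.~\cite{BGP} reduced the constant in the space bound, and K\"oppl et al.~\cite{Koppl} worked in about the space of the text, in roughly quadratic time. Practical tools first parse the text, and then build either a different grammar~\cite{Rpair,Kim} or a Re-Pair grammar~\cite{VGB} from the parse.

For such data one would like to start from a compressed representation and pay only for the sizes of input and output, up to polylogarithmic factors. This is possible from LZ77 to a straight-line program (SLP)~\cite{Rytter}, from an SLP to LZ78~\cite{BGIT}, and from LZ77 to the run-length Burrows-Wheeler transform~\cite{KK}. For Re-Pair, the known bounds involve the \emph{product} of the input size and the number $R$ of rules created. Goto et al.~\cite{Goto} gave such a bound for run-length encoded input. Sakai et al.~\cite{Sakai} handled an arbitrary SLP with $g$ rules, in $O(\min\{N,gR\log N\}\log\log N)$ expected time and $O(\min\{N,gR\log N\})$ space. Once $gR$ reaches $N$, these bounds are no better than those of decompressing the string.

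We replace the product by a sum. Our algorithm computes the Re-Pair grammar, of size $m$, in $O(g\log N+m\log^4N)$ time and $O(g+m\log^2N)$ words. It is deterministic and follows any prescribed order for breaking ties. The main difficulty is that Re-Pair is not local: two occurrences of a long substring may be parsed differently because of letters far away, and the order of the rounds is not known in advance. We divide the rounds into phases during which the maximum frequency stays within a factor of two. Within a phase, each new symbol is used in at most one rule, and each bigram of the initial string is affected by at most three rounds. We deduce that a locally consistent derivation tree, fixed before the phase begins, keeps a small DAG representation during the whole phase. Each vertex of the DAG accounts for only a constant number of updates. Section~\ref{sec:other} extends the result to LZ77, packed and streamed input, and to early stopping.

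\section{Preliminaries}

For a string $S$, we write $|S|$ for its length and $S[i..j]$ for the substring from position $i$ to position $j$. A \emph{bigram} is a string of length two, and a \emph{block} of $S$ is a maximal run of equal letters. The input string $T$ has length $N\ge2$ over an integer alphabet of size $N^{O(1)}$. We use the word RAM with words of $\Theta(\log N)$ bits and measure space in words. Dictionaries are balanced search trees, with $O(\log N)$ time per operation.

An \emph{SLP} is a context-free grammar with rules $A\to BC$ that derives exactly one string. A \emph{run-length SLP} may also have rules $A\to B^d$. If a string has an SLP with $s$ rules, then it can be cut into $O(s)$ \emph{phrases}, each of which is a single letter or has an occurrence starting further left~\cite{Rytter}. In particular, its LZ77 factorization has $O(s)$ phrases.

\subsection{Re-Pair}

The \emph{frequency} of a bigram is the largest number of pairwise disjoint occurrences of it. Thus a block $c^d$ contributes $\lfloor d/2\rfloor$ to the frequency of $cc$. Let $T_0=T$. Round $t$ chooses a bigram $ab$ of maximum frequency in $T_{t-1}$ and creates a symbol $X$ with the rule $X\to ab$. It obtains $T_t$ by replacing occurrences of $ab$ with $X$, greedily from left to right. Ties are broken by any fixed total order on bigrams that can be evaluated in constant time. The process stops when all frequencies are below two. If this happens after $R$ rounds, the \emph{Re-Pair grammar} consists of the $R$ rules and the string $T_R$, and its size is $m=R+|T_R|$.

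We use two simple facts. First, the maximum frequency never increases~\cite{LM}: a bigram containing $X$ is at most as frequent as $X$, and no other bigram gains occurrences. Second, every $T_t$ has an SLP with at most $m$ rules, namely the rules of the later rounds together with a binary tree over $T_R$.

\subsection{Tools}

We use Je\.z's recompression~\cite{Jez} in the form given by I~\cite{I}. The last sentence below is the property of \emph{popped sequences} proved there.

\begin{theorem}[I~\cite{I}]\label{thm:recomp}
Let $W$ be a string of length $O(N)$ whose LZ77 factorization has $z$ phrases. From an SLP with $s$ rules for $W$, one can compute deterministically, in $O(s\log N)$ time and $O(s+z\log N)$ space, a run-length SLP for $W$ with $O(z\log N)$ rules whose derivation tree has height $O(\log N)$. For every substring $w$ of $W$ there is a sequence $P(w)$ of grammar symbols such that every occurrence of $w$ is partitioned by consecutive nodes labeled $P(w)$, and these nodes have $O(\log N)$ proper ancestors in total.
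\end{theorem}

\section{Re-Pair on Grammar-Compressed Strings}

This section establishes our main result.

\begin{theorem}\label{thm:main}
Given an SLP with $g$ rules for a string $T$ of length $N$, the Re-Pair grammar of $T$ can be computed deterministically in $O(g\log N+m\log^4N)$ time and $O(g+m\log^2N)$ space, where $m$ is the size of that grammar.
\end{theorem}

We surround $T$ with two sentinels $\#$ and $\$$. They occur only once, so no round replaces them. A \emph{phase} starts from the current string $U$, whose maximum frequency is some $f\ge2$, and continues as long as the chosen bigram has frequency greater than $f/2$. There are at most $\log_2N$ phases. Given an SLP with $s$ rules for $U$, we show how to
(1) build a suitable derivation tree, represented as a DAG, in $O(s\log N+m\log^2N)$ time (Lemma~\ref{lem:tree}), and
(2) perform all rounds of the phase in $O(m\log^3N)$ time, ending with an SLP with $O(m\log^2N)$ rules for the resulting string (Lemma~\ref{lem:phase}).
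Both steps use $O(s+m\log^2N)$ space. We have $s=O(g)$ in the first phase and $s=O(m\log^2N)$ afterwards. When step (2) finds that $f<2$, we expand the current SLP and output $T_R$. Summing over the phases proves Theorem~\ref{thm:main}.

Like Sakai et al.~\cite{Sakai}, we count bigrams by weighting the grammar with numbers of occurrences. Their algorithm moves letters out of variables to make the chosen bigram explicit, which may enlarge every rule in every round. We keep the derivation tree fixed during a phase and record the rounds at its leaves. We also avoid renaming bigrams one by one. If a symbol with $k$ different left neighbors is extended $\ell$ times to the right, the bigrams at its left end change $k\ell$ times, although input and output may have size $O(k+\ell)$. We let the extended symbol inherit a name from its predecessor, in the spirit of Hopcroft's smaller-half rule~\cite{Hopcroft}.

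In the rest of the section we fix a phase that leads from $U$ to a string $V$. We never use that the phase is maximal, so all statements also hold if it is cut short, even to zero rounds.

\subsection{Structure of a Phase}

We call the symbols of $U$ \emph{old} and those created during the phase \emph{new}. At any time, the current string partitions $U$ into \emph{tokens}, one for each of its positions. We refer to a token by its symbol. \emph{Gap} $j$ lies between $U[j]$ and $U[j+1]$, and its \emph{type} is the bigram $U[j..j+1]$. A gap is \emph{alive} if it separates two tokens. A round \emph{deletes} the gaps in the middle of the occurrences that it replaces.

If gaps $i<j$ are alive, then the tokens between them are those obtained by applying the rounds so far to $U[i+1..j]$ alone (cf.~\cite{BM}). Indeed, a left-to-right replacement that does not use a gap acts independently on its two sides.

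\begin{lemma}\label{lem:basic}
The following hold during the phase.
\begin{enumerate}
\item[(a)] A new symbol $Y$ has at most $f$ occurrences. The bigram $YY$ has frequency at most $f/2$, and at most one round chooses a bigram containing $Y$.
\item[(b)] For each type, at most three rounds delete gaps of that type.
\item[(c)] No token covers two disjoint occurrences of the same bigram of $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The maximum frequency never increases, so $Y$ is created with at most $f$ occurrences. This bounds the frequency of $YY$. A round whose bigram contains $Y$ consumes more than $f/2$ occurrences, which leaves too few for another such round.

(b) There are at most $2f$ gaps of each type, since $d-1\le2\lfloor d/2\rfloor$. A round deletes more than $f/2$ gaps, and they all have the same type.

(c) A new symbol has more than $f/2$ disjoint occurrences when it is created. If each of them covered two disjoint occurrences of a bigram, that bigram would have frequency greater than $f$ in $U$.\qed
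\end{proof}

The \emph{fate} of a gap is $X$ if it is deleted by the round that creates $X$. If the gap survives the phase, its fate is the bigram of $V$ that meets at it. The fate determines the whole history of the gap: when it is deleted, if ever, and which two tokens are adjacent to it at each time while it is alive. These tokens are found by undoing rounds, starting from the right-hand side of $X$ or from the bigram. In particular, the fate determines the type. Let $F[j]$ be the fate of gap $j$. The string $F$ is used only in the analysis.

\begin{lemma}\label{lem:fates}
The string $F$ has an SLP with $O(m)$ rules.
\end{lemma}
\begin{proof}
Take an SLP with $O(m)$ rules for $V$ and add the rules of the phase. This is an SLP for $U$. Each gap separates the two children of exactly one node of its derivation tree. The fate of the gap depends only on the variable $A\to BC$ at that node. It is $A$ if $A$ is a new symbol. Otherwise it consists of the last symbol of $V$ derived from $B$ and the first one derived from $C$. Call this fate $\varphi_A$. Replacing each rule by $A\to B\varphi_AC$ and erasing the old symbols gives a grammar of size $O(m)$ for $F$.\qed
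\end{proof}

The next lemma shows that the context of a periodic substring influences only a bounded number of its periods.

\begin{lemma}\label{lem:periodic}
Suppose that $U[i..j]$ has period $p$ and contains two different letters. Then $F[k]=F[k+p]$ whenever $i+8p\le k$ and $k+p<j-8p$.
\end{lemma}
\begin{proof}
Assume that such a $k$ exists. We have $p\ge2$, and no $p$ consecutive letters of $U[i..j]$ are equal. For $0\le r\le4$, let $J_r$ be the set of gaps $k$ with $i+2rp\le k<j-2rp$. Call a round \emph{active} for a type if it deletes some gap of that type anywhere in $U$. Let $H_r$ be the following statement about a point in time:
\begin{quote}
the set of alive gaps has period $p$ on $J_r$, and the type of every alive gap of $J_r$ has had at least $r$ active rounds.
\end{quote}
At the start of the phase, $H_0$ holds.

Suppose that $H_r$ holds at some time, where $r\le3$. The set $J_r$ contains an alive gap, since otherwise one token would cover two occurrences of a bigram at distance $p$, contrary to Lemma~\ref{lem:basic}(c). Choose an alive gap of $J_r$ whose type has the latest next active round $t$, where $t=\infty$ if there is no such round. Call the gaps of $J_r$ congruent to it modulo $p$ the \emph{cuts}. All cuts stay alive until round $t$. Up to then, the substrings between consecutive cuts are therefore divided into tokens in the same way. Every gap of $J_{r+1}$ lies more than $p$ positions after the first cut and more than $p$ positions before the last one.

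If $t=\infty$, it follows that $F$ has period $p$ on $J_{r+1}\supseteq J_4$, and we are done.

Let $t<\infty$. Whether round $t$ deletes an alive gap depends on the two adjacent tokens. If the chosen bigram is $cc$, it also depends on the number of tokens $c$ immediately before the gap. In that case $c$ is old by Lemma~\ref{lem:basic}(a), so this number is less than $p$. For a gap of $J_{r+1}$, all of this is determined by tokens between the first and the last cut. Hence, after round $t$, the set of alive gaps has period $p$ on $J_{r+1}$. By the choice of $t$, the type of each of these gaps has had a further active round. Thus $H_{r+1}$ holds after round $t$.

If we reach $H_3$, then $t=\infty$ by Lemma~\ref{lem:basic}(b).\qed
\end{proof}

\subsection{Building the Tree}

For each block $U[x..y]=c^d$ other than the last one, the gaps $x,\dots,y$ form a \emph{cell}. We describe the cell by the triple $(c,d,c')$, where $c'=U[y+1]$. Let $W$ be the string of these triples. A node of a derivation tree for $W$ covers an interval of cells, and hence an interval of gaps. Its \emph{profile} consists of its grammar symbol and the sequence of fates of its gaps. Profiles depend on rounds that have not been performed yet. Nevertheless, we can build in advance a tree with few of them.

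\begin{lemma}\label{lem:tree}
Given an SLP with $s$ rules for $U$, we can compute, in $O(s\log N+m\log^2N)$ time and $O(s+m\log^2N)$ space, an SLP for $W$ whose derivation tree $\Tree$ has $O(m\log^2N)$ distinct profiles. Only $O(m)$ of them occur at leaves.
\end{lemma}
\begin{proof}
\emph{Construction.}
For each variable $A$ of the given SLP, compute bottom-up the first two blocks and the last block of the string that it derives. Call a block of that string \emph{inner} if it is neither the first nor the last, and let a variable $A^\circ$ derive the triples of the inner blocks. If $A\to BC$, then $A^\circ$ consists of $B^\circ$, at most two triples formed from the last block of $B$ and the first block of $C$, and $C^\circ$. The stored blocks determine these triples. After adding the triple of $\#$, removing empty variables, and renaming the triples by sorting, we have an SLP with $O(s)$ rules for $W$. The same construction applied to an SLP with $O(m)$ rules for $U$ shows that the LZ77 factorization of $W$ has $O(m)$ phrases.

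Apply Theorem~\ref{thm:recomp}, and let $\Tree_0$ be the resulting derivation tree. Then make each rule $A\to B^d$ binary by halving. That is, introduce variables $(A,e)$ for $e$ copies of $B$, with children for $\lceil e/2\rceil$ and $\lfloor e/2\rfloor$ copies. At most two values of $e$ occur at each depth, so $O(\log N)$ variables per rule suffice. This gives $\Tree$, within the stated time and space.

\emph{Profiles in $\Tree_0$.}
We adapt the size analysis of~\cite{I}. By Lemma~\ref{lem:fates}, $F$ can be cut into $O(m)$ phrases. Mark every cell that contains the first gap of a phrase. In particular, the first cell is marked. Let $I$ be a maximal interval of unmarked cells. The gaps of $I$, together with the gap preceding them, lie in one phrase, so their sequence of fates also occurs further left. Fates determine types, and a cell ends exactly at a gap whose type consists of two different letters. Hence this occurrence gives an interval $I'$ of cells that starts before $I$ and has the same triples and the same fates.

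Let $w$ be the substring of $W$ at $I$, and call the nodes labeled $P(w)$ that partition $I$ its \emph{chain}. Call a node \emph{special} if it is a marked leaf, or a proper ancestor of a marked leaf or of a chain node. By Theorem~\ref{thm:recomp}, there are $O(m\log N)$ special nodes. Every other node lies in the subtree of a chain node of some interval $I$. Since $I'$ is also partitioned by nodes labeled $P(w)$, there is a node with the same profile further left. Hence the leftmost node of each profile is special. So $\Tree_0$ has $O(m\log N)$ profiles, and its leaves have $O(m)$.

\emph{Profiles in $\Tree$.}
The profile of a node with rule $A\to B^d$ determines the profiles of the nodes inserted below it. It thus suffices to show that the inserted nodes below one such node have $O(\log N)$ profiles. Let $B$ cover $p$ gaps, and let the node cover gaps $x,\dots,x+dp-1$. Then $U[x..x+dp]$ has period $p$ and contains two different letters. By Lemma~\ref{lem:periodic}, all copies of $B$ except the first eight and the last eight have the same profile. At each depth, at most $16$ inserted nodes contain an exceptional copy, and the others have at most two profiles.\qed
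\end{proof}

\subsection{Describing a Round by Labels}

We first describe a round as an operation on gaps, ignoring compression. Every symbol $y$ owns two identifiers, $\head(y)$ and $\tail(y)$, called \emph{handles}. A table records the owner of each handle. Every alive gap has a \emph{label} with a tail field and a head field. Between rounds we maintain this invariant:
\begin{quote}
a gap with token $y$ on its left and token $z$ on its right has the label $(\tail(y),\head(z))$.
\end{quote}

Consider a round $X\to ab$, and let $D$ be the set of gaps that it deletes. By Lemma~\ref{lem:basic}(a), $a=b$ is possible only if $a$ is old. Let $h$ be a fresh handle.
\begin{itemize}
\item If $a$ is old, set $\head(X):=h$. The \emph{left-selected} tokens are the left halves of the replaced occurrences.
\item If $a$ is new, set $\head(X):=\head(a)$ and then $\head(a):=h$. The \emph{left-selected} tokens are the tokens $a$ that are \emph{not} replaced.
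\end{itemize}
In both cases, we write $h$ into the head field of the gap to the left of each left-selected token. After these writes, the head fields of all gaps outside $D$ agree with the invariant. We define \emph{right-selected} tokens and treat the tail fields symmetrically, using $b$ and a second fresh handle. Finally we delete $D$.

Let $\GL$ be the set of gaps immediately to the right of left-selected tokens. If $a$ is old, then $\GL=D$. If $a$ is new, then $\GL$ consists of the alive gaps outside $D$ whose tail field is $\tail(a)$. Each write of $h$ goes from a gap of $\GL$ to the preceding alive gap. Define $\GR$ symmetrically.

The \emph{list} of a cell is the sequence of labels of its alive gaps, stored with run-length encoding. We split the round into three steps:
\begin{enumerate}
\item the \emph{left pass} performs the writes from $\GL$ whose target is in another cell;
\item the \emph{right pass} does the same for $\GR$;
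\item the \emph{local step} performs the remaining writes and deletes $D$.
\end{enumerate}

Before each step, membership of a gap in $D$, $\GL$ and $\GR$ can be read from the list of its cell. If $a\ne b$, the tests look only for $\tail(a)$ and $\head(b)$, and the round neither writes nor overwrites these handles. If $a=b$, then $D=\GL=\GR$ consists of the first, third, fifth, \dots\ gap of each maximal group of consecutive alive gaps labeled $(\tail(a),\head(a))$. Since $a$ is old, such a group lies within one cell. The passes do not touch it, because a gap that they touch is next to a gap of $D$ in another cell.

\begin{lemma}\label{lem:labels}
During the phase,
\begin{enumerate}
\item[(a)] each position of $U$ lies in a selected token in at most two rounds;
\item[(b)] the list of each cell always has $O(1)$ runs;
\item[(c)] each cell contains a gap of $D\cup\GL\cup\GR$ in $O(1)$ rounds.
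\end{enumerate}
\end{lemma}
\begin{proof}
(a) A selected old token becomes part of a new token. A selected new token is left over by the only round that uses its symbol (Lemma~\ref{lem:basic}(a)), so it is never replaced or selected again.

(b) Consider the sequence of tokens adjacent to the alive gaps of the cell, counting the first and the last token as separate runs. Initially it is $c^dc'$. A round that deletes no gap of the cell changes at most the first and the last token. The gaps of the cell have at most two types, so at most six rounds delete any of them, by Lemma~\ref{lem:basic}(b). Each of these rounds multiplies the number of runs by at most a constant. The passes change only the first and the last label.

(c) The cell meets $D$ in at most six rounds. A gap of $(\GL\cup\GR)\setminus D$ is adjacent to a selected new token, and this token stays until the end of the phase. By (b), the final list of the cell mentions $O(1)$ symbols. Each new symbol among them is selected in at most one round.\qed
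\end{proof}

In particular, the local step takes $O(1)$ time on one list.

\subsection{Performing the Rounds on a DAG}

We store $\Tree$, with the current lists at its leaves, as a DAG. We speak of \emph{nodes} of $\Tree$ and \emph{vertices} of the DAG. Each node is represented by one vertex, and its children are represented by the children of that vertex. A leaf vertex stores the common list of the cells that it represents. A node is \emph{empty} if it has no alive gap. Each vertex $x$ stores its incoming edges, the number of cells below it, a flag for emptiness, and the number $\occ(x)\ge1$ of nodes that it represents.

Initially the DAG is the SLP of Lemma~\ref{lem:tree}. We maintain the following invariant:
\begin{quote}
$(*)$ nodes with the same profile are represented by the same vertex.
\end{quote}
Hence there are never more than $K$ vertices, where $K=O(m\log^2N)$ is the number of profiles.

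For each label and each handle, we keep the set of leaf vertices whose lists contain it. From these sets we can enumerate the leaf vertices that meet $D\cup\GL\cup\GR$, in constant time each. They are those containing the label $(\tail(a),\head(b))$, those containing $\tail(a)$ if $a$ is new, and those containing $\head(b)$ if $b$ is new.

We now describe the left pass. The right pass is its mirror image. A nonempty node is a \emph{sender} if the token to the left of its first alive gap is left-selected, that is, if this gap is in $\GL$. It is a \emph{receiver} if the token to the right of its last alive gap is left-selected. An internal node is a \emph{turn} if its left child is nonempty and its right child is a sender. The pass has to write $h$ into the last label of every receiver leaf.

Being a sender or a turn depends only on the lists below a node, and hence only on its vertex. Being a receiver does not. Call a vertex \emph{busy} if it represents a sender, a turn or a receiver.

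\begin{lemma}\label{lem:pass}
Given the leaf vertices that are senders, the left pass can be performed in $O(\log N)$ time per busy vertex. It preserves $(*)$.
\end{lemma}
\begin{proof}
The root is not a receiver, since $\$$ is never selected. For a node $v$ with children $v_1,v_2$, the definitions give the following.
\begin{enumerate}
\item[(i)] $v$ is a sender iff $v_1$ is a sender, or $v_1$ is empty and $v_2$ is a sender.
\item[(ii)] $v_2$ is a receiver iff $v_2$ is nonempty and $v$ is a receiver.
\item[(iii)] $v_1$ is a receiver iff $v$ is a turn, or $v_2$ is empty and $v$ is a receiver.
\end{enumerate}
Starting from the sender leaves, scan the incoming edges of every sender vertex, and use (i) to find all senders and turns. Every scanned edge comes from a sender or a turn. Each vertex has at most two outgoing edges, so this costs $O(1)$ per busy vertex.

Next we separate the receivers by path copying~\cite{DSST}. The \emph{twin} $x'$ of a nonempty vertex $x$ is defined as follows. If $x$ is a leaf, $x'$ is a copy of $x$ with $h$ written into the head field of its last label. If $x$ has children $(x_1,x_2)$ before the pass, then $x'$ has children
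\[
\begin{cases}
(x_1',x_2) & \text{if $x_2$ is empty},\\
(x_1',x_2') & \text{if $x$ is a turn},\\
(x_1,x_2') & \text{otherwise}.
\end{cases}
\]
For every turn $x$, redirect its left edge from $x_1$ to $x_1'$. Twins are created on demand, at most once per vertex. By (ii), (iii) and induction from the root, a node previously represented by $x$ is now represented by $x'$ if it is a receiver, and by $x$ otherwise. Thus exactly the required writes have been made, and only busy vertices have twins.

To update the counts, process the twins in decreasing order of the number of cells below them. Set $\occ(x')$ to the sum of $\occ(y)$ over all edges $y\to x'$, and subtract this amount from $\occ(x)$. The values $\occ(y)$ are already final. All these edges were set in this pass, so their number is linear in the number of busy vertices. Finally, remove every vertex whose count has dropped to zero.

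It remains to check $(*)$. A nonempty node is a receiver iff the token to the right of its last alive gap is $a$ before the round and, after the round, this gap is alive with $X$ on its right (if $a$ is old) or $a$ on its right (if $a$ is new). This condition is determined by the fates of the gaps of the node. Hence nodes with the same profile are all receivers or all non-receivers, and they stay together.\qed
\end{proof}

The local step rewrites, in place, each leaf vertex that meets $D\cup\GL\cup\GR$. When a vertex becomes empty, we scan its incoming edges and update the flags of its parents. This step does not change which vertex represents a node.

To choose the next bigram, we keep a counter for every label that occurs. A leaf vertex $x$ contributes $\occ(x)$ times the number of occurrences of the label in its list. The exception is the label $(\tail(c),\head(c))$ of an old symbol $c$, for which a maximal group of $k$ consecutive occurrences counts as $\lceil k/2\rceil$. Such a group corresponds to a block of $k+1$ tokens $c$, and the handles of old symbols never change owner. So between rounds the counter equals the frequency of the corresponding bigram, except for bigrams $YY$ with $Y$ new. By Lemma~\ref{lem:basic}(a), these are never chosen in the phase. The initial counters give $f$.

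A priority queue holds the labels whose counters exceed $f/2$, except those of bigrams $YY$ with $Y$ new. It is ordered by counter and then by the tie-breaking order. Its maximum is the next bigram of Re-Pair, and the phase ends when it is empty.

After a round, we update the queue for every label whose counter has changed. In addition, up to two handles have passed from a new symbol to $X$, which changes the bigrams that their labels stand for. A new symbol has at most $f$ occurrences, so each of these handles was in at most one label with counter above $f/2$. We update these labels as well. To find them, we keep with every handle the set of labels that contain it and have counter above $f/2$.

We can now bound the cost of the whole phase.

\begin{lemma}\label{lem:phase}
Given the SLP of Lemma~\ref{lem:tree}, we can compute the rules of the phase and an SLP with $O(m\log^2N)$ rules for $V$ in $O(m\log^3N)$ time and $O(m\log^2N)$ space.
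\end{lemma}
\begin{proof}
Initialization takes $O(K\log N)$ time. By Lemma~\ref{lem:labels}(b), creating, removing or changing a leaf vertex affects $O(1)$ sets and counters, and so costs $O(\log N)$. Apart from $O(\log N)$ time per round, it remains to count three kinds of events. For this, fix one \emph{representative} node for each profile. By $(*)$, every vertex represents a representative, and distinct vertices represent distinct ones.

\emph{Busy vertices.}
Nodes with the same profile have the same status as sender, turn or receiver. So every busy vertex represents a representative with such a status. Consider a node that covers gaps $i,\dots,j$, and let its right child, if any, start at gap $k$. In a left pass, if the node is a sender, a turn or a receiver, then a selected token contains position $i$, $k$ or $j+1$ of $U$, respectively. In a right pass the same three positions occur, in reverse order. By Lemma~\ref{lem:labels}(a), each representative has such a status in $O(1)$ passes. The passes therefore have $O(K)$ busy vertices in total.

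\emph{Leaf vertices that meet $D\cup\GL\cup\GR$.}
These are enumerated three times per round. By Lemma~\ref{lem:labels}(c), each representative leaf accounts for $O(1)$ of them during the phase.

\emph{Edges scanned to update the flags.}
Charge an edge $y\to x$ to a representative represented by $y$. A child of that node has just become empty, which happens at most twice.

There are thus $O(K)$ events, each costing $O(\log N)$. The phase has at most $m$ rounds, so the total time is $O((K+m)\log N)$ and the space is $O(K+m)$.

At the end of the phase, $V$ consists of $\#$ followed by the owners of the head fields of all alive gaps, in order. There are $O(m)$ leaf vertices, by $(*)$ and Lemma~\ref{lem:tree}. Each has $O(1)$ runs, so its part of $V$ can be derived with $O(\log N)$ rules. Each internal vertex needs at most one more rule. This gives an SLP for $V$ with $O(K+m\log N)$ rules.\qed
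\end{proof}

\section{Other Inputs and Early Stopping}\label{sec:other}

Theorem~\ref{thm:main} can be combined with any fast method that produces a small SLP.

\begin{corollary}
The Re-Pair grammar of $T$, of size $m$, can be computed
\begin{enumerate}
\item[(a)] from the LZ77 factorization of $T$, in $O(m\log^4N)$ time and $O(m\log^2N)$ space;
\item[(b)] from the packed representation of $T$ over $\sigma$ letters, in $O(N/\log_\sigma N+m\log^4N)$ time;
\item[(c)] in one pass over $T$, in $O(N+m\log^4N)$ expected time and $O(m\log^2N)$ space.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) The factorization has $z=O(m)$ phrases. Any LZ77-like factorization with $O(z)$ phrases can be converted in $O(z\log N)$ time into an SLP with $O(z\log N)$ rules~\cite{Rytter,KK}.

(b) Ellert~\cite{Ellert} computes an LZ77-like factorization with at most $3z$ phrases in $O(N/\log_\sigma N)$ time. Continue as in (a).

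(c) The on-line algorithm of Maruyama et al.~\cite{MST} takes linear expected time and space linear in its output. It produces an SLP within a factor $O(\log^2N)$ of the smallest one, which therefore has $O(m\log^2N)$ rules.

In each case, apply Theorem~\ref{thm:main}.\qed
\end{proof}

Byte-pair encoding stops after a prescribed number $k$ of rounds, when $T_k$ may still be long. Our algorithm then pays only for the compressed size of $T_k$.

\begin{theorem}
Let $k\le R$, and let $\mu$ be $k$ plus the number of rules of a smallest SLP for $T_k$. Given an SLP with $g$ rules for $T$, we can compute the first $k$ rules of Re-Pair and an SLP for $T_k$ in $O(g\log N+\mu\log^4N)$ time and $O(g+\mu\log^2N)$ space.
\end{theorem}
\begin{proof}
Cut the last phase short after round $k$, and return the SLP of Lemma~\ref{lem:phase} without expanding it. The analysis used only two properties of $m$: at most $m$ rounds are performed, and every intermediate string has an SLP with $O(m)$ rules. Both hold for $\mu$, since an SLP for $T_k$ together with the rules of rounds $t+1,\dots,k$ derives $T_t$.\qed
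\end{proof}

\end{document}
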